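# The leading constant for separating random points by lines, to within one percent

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For a finite planar set $P$, let $\operatorname{sep}(P)$ be the least number of lines such that any two points of $P$ lie strictly on opposite sides of one of them. Let $P_n$ consist of $n$ independent uniform points in a convex body $K$ of area 1. Logarithms are natural, "whp" means with probability tending to 1, and
$$N=(n^2/\log n)^{1/3}.$$

**Previous results.** For the unit square, Har-Peled and Jones [2] proved that $\operatorname{sep}(P_n)$ is $O(n^{2/3})$ in expectation and $\Omega(n^{2/3}\log\log n/\log n)$ whp. The best result I know is older and stronger: Alon, Bollobás, Kim and Vu [1] proved that $\operatorname{sep}(P_n)=\Theta(N)$ whp. This settles the order of magnitude and leaves the leading constant, on which I know of no further work.

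**New result.** We determine the leading constant to within one percent, for every $K$, in terms of a convex minimisation problem.

Write a line as $\ell=\{x:\langle x,\theta_\ell\rangle=p\}$, with $\theta_\ell$ in a unit half-circle, and let $d\ell=d\theta\,dp$ be the invariant measure. For a bounded density $\mu$ on lines, put
$$h_\mu(x,v)=\int|\langle v,\theta\rangle|\,\mu(\theta,\langle x,\theta\rangle)\,d\theta .$$
This is the rate at which lines drawn from $\mu$ cross a short segment at $x$ in direction $v$. Taking the infimum over bounded probability densities, define
$$\Lambda=\Lambda(K)=\inf_\mu\int_K\operatorname{area}\{v:h_\mu(x,v)\le1\}\,dx,\qquad c_K=\big(\tfrac32\zeta(3)\Lambda\big)^{1/3}.$$

**Theorem.** For every $\varepsilon>0$, whp
$$0.99\,c_K\,N\le\operatorname{sep}(P_n)\le(c_K+\varepsilon)N .$$
For the unit square, $\pi^3\sqrt{55}/40\le\Lambda\le8$. In particular, for the square, whp
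$$2.15\,\frac{n^{2/3}}{(\log n)^{1/3}}\le\operatorname{sep}(P_n)\le2.44\,\frac{n^{2/3}}{(\log n)^{1/3}}.$$

I do not prove that $\operatorname{sep}(P_n)/N$ converges, and I do not evaluate $\Lambda$ exactly for the square.

**Method.** The upper bound is a truncated second moment argument, amplified by concentration as in Frieze [3].

The lower bound must handle structured arrangements, such as grids, which cut more short segments than independent lines do. We split every arrangement into a part with negligible entropy and a part that does no better than independent lines. This uses the fingerprint idea of the container method [4, 5] and an estimator of the kind used in lossy population recovery [6]. The one percent is lost only in estimating the effect of the first part.

The Bernstein, bounded differences and Efron–Stein inequalities are used in their standard forms [7].

## 2. Analytic preliminaries

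Functions $h(x,v)$ and $H(x,v)$ in this section are nonnegative and homogeneous of degree one in $v$. Put
$$I(f)=\frac12\int_K\int_{S^1}f(x,\omega)\,d\omega\,dx,\qquad 
U_h(\ell)=\frac12\int_{\ell\cap K}\int_{S^1}\frac{|\langle\omega,\theta_\ell\rangle|}{h(x,\omega)^3}\,d\omega\,dx,$$
where the outer integral in $U_h$ is by arc length. Then $\Lambda=\inf_\mu I(h_\mu^{-2})$, and Fubini's theorem gives $\int U_h\,\nu\,d\ell=I(h_\nu h^{-3})$.

If $h$ is bounded away from $0$ and $\infty$ on $K\times S^1$, Hölder's inequality gives
$$I(h^{-2})^3\le I(H^{-2})\,I(Hh^{-3})^2,\qquad\text{and hence}\qquad \Lambda\ge \frac{I(h^{-2})^3}{(\sup U_h)^2}.\tag{1}$$
In particular $\Lambda>0$. The uniform density on lines meeting $K$ shows that $\Lambda<\infty$.

**Lemma 1.** For every $\Lambda'>\Lambda$ there is a bounded probability density $\mu$ such that $h_\mu$ is continuous and positive on $K\times S^1$, and $U_{h_\mu}(\ell)\le\Lambda'$ for every line $\ell$.

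*Proof.* Fix $\Lambda''\in(\Lambda,\Lambda')$. Since $\Lambda(sK)=s^4\Lambda(K)$, some homothetic copy $K^+$ containing $K$ in its interior admits a bounded probability density $\mu_0$ with $I^+(h_{\mu_0}^{-2})\le\Lambda''$. Superscripts $+$ refer to $K^+$.

Let $\mu_\varepsilon$ be the uniform density of total mass $\varepsilon$ on lines meeting $K^+$. There is a constant $C_\varepsilon$ such that $U_h^+\le C_\varepsilon$ whenever $h\ge h_{\mu_\varepsilon}$.

Let $\gamma$ be a random rigid motion with a smooth density, supported so near the identity that $\gamma K\subset K^+$. As $\ell$ ranges over lines meeting $K$, the densities of $\gamma\ell$ are bounded and form a compact subset of $L^1$. Take a finite $(\varepsilon/C_\varepsilon)$-net $\nu_1,\dots,\nu_r$ in this subset.

Let $\nu$ minimise $I^+(h_{\nu+\mu_\varepsilon}^{-2})$ over the convex hull of $\mu_0,\nu_1,\dots,\nu_r$, and put $h=h_{\nu+\mu_\varepsilon}$. Differentiating in the direction $\nu_i-\nu$ gives
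$$\int U_h^+\nu_i\,d\ell\le I^+(h_\nu h^{-3})\le I^+(h^{-2})\le\Lambda''.$$
Thus $\mathbb E\,U_h^+(\gamma\ell)\le\Lambda''+\varepsilon$ for every $\ell$ meeting $K$.

The density $\mu_1(\ell)=\mathbb E\,(\nu+\mu_\varepsilon)(\gamma\ell)$ is continuous and has mass $1+\varepsilon$. Also $h_{\mu_1}(x,v)=\mathbb E\,h(\gamma x,\gamma'v)$, where $\gamma'$ is the linear part of $\gamma$. Jensen's inequality gives $U_{h_{\mu_1}}\le\Lambda''+\varepsilon$. Take $\mu=\mu_1/(1+\varepsilon)$ with $\varepsilon$ small. ∎

Let $\varphi(s)=-\log(1-e^{-s})$. Expanding in powers of $e^{-s}$ gives $\int_0^\infty s\varphi(s)\,ds=\zeta(3)$ and $\int_0^\infty s^2\varphi(s)\,ds=2\zeta(4)$.

**Lemma 2.** For $0\le\alpha\le1$, $a\ge0$ and $b>0$,
$$\int_0^\infty r\log\Big(1+\frac{e^{\alpha r}-1}{(e^r-1)^2}\Big)dr\le\alpha\zeta(3),\tag{2}$$
$$\int_0^\infty r(1-ar)_+\,\varphi(br)\,dr\ge\frac{\zeta(3)}{(b+\frac53a)^2}.\tag{3}$$

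*Proof of (2).* If $\alpha\ge\frac12$, then $\alpha+\alpha^{-1/2}\le2$. Since $\log(e^x-1)$ is increasing and concave,
$$(e^{\alpha r}-1)(e^{r/\sqrt\alpha}-1)\le(e^r-1)^2.$$
So the integrand is at most $r\varphi(r/\sqrt\alpha)$, whose integral is $\alpha\zeta(3)$.

If $\alpha\le\frac12$, use $\log(1+x)\le x$ and $e^{\alpha r}-1\le2\alpha(e^{r/2}-1)$. The integral is at most
$$2\alpha\sum_{k\ge2}(k-1)\big((k-\tfrac12)^{-2}-k^{-2}\big)\le2\alpha\sum_{k\ge2}\frac{k-1/4}{k^3}\le1.19\,\alpha\le\alpha\zeta(3).$$

*Proof of (3).* Equality holds for $a=0$. Otherwise, by scaling, assume $a=1$.

Suppose $b\ge10/3$. Replacing $(1-r)_+$ by $1-r$ bounds the integral below by $\zeta(3)b^{-2}(1-1.81/b)$. The function $(1-1.81y)(1+\frac53y)^2$ is log-concave on $[0,0.3]$ and at least 1 at both ends. This proves (3) in this range.

Suppose $b\le10/3$. From $\sinh y\le ye^{y^2/6}$ we get $\varphi(s)\ge-\log s+s/2-s^2/24$. As $\zeta(3)<1.2025$, it suffices to show that
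$$f(b)=\frac5{36}-\frac{\log b}6+\frac b{24}-\frac{b^2}{480}-\frac{1.2025}{(b+5/3)^2}$$
is positive. Since $f(10/3)>0.0058>1/180$, it is enough that $f'\le1/600$ on $(0,10/3]$. This is equivalent to
$$(200-48b+5b^2)(b+\tfrac53)^3-2886b\ge0 .$$
With $y=3b-4\in(-4,6]$, the left side multiplied by 243 equals
$$(5y+31)y^4+(13581-289y)y^2+7290y+15552 .$$
This is at least $11847y^2+7290y+15552>0$. ∎

## 3. Short segments

Put
$$M=N\log n=n^2/N^2,\qquad T=\lceil e^{\sqrt{\log n}}\rceil,\qquad\delta=T/N .$$
Implicit constants may depend on $K$ and on parameters declared fixed. A quantity is *negligible* if it is $O(T^{-\kappa})$ for some fixed $\kappa>0$. It stays negligible when multiplied by a power of $\log n$.

Take a square grid of side $\delta$. Its half-open squares contained in $K$ are *boxes*. Their union $K_0$ has area $1-O(\delta)$. Let $I_0$ denote $I$ with $K$ replaced by $K_0$. Fix $R$, and let
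$$\Omega=K_0\times\{v:1/\log n\le|v|\le R\}.$$
The point $(x,v)$ represents the segment from $x$ to $x+v/N$. Unmarked integrals and norms are over $\Omega$, with Lebesgue measure. Write $f\approx f'$ if $\|f-f'\|_1$ is negligible.

Let $\bar f(x,v)$ be the average of $f(\cdot,v)$ over the box containing $x$. Call $f$ *coarse* if $f=\bar f$.

Let $1_\ell$ indicate that $\ell$ *crosses* the segment, that is, strictly separates its ends. For a family $A$ of lines put
$$k_A=\sum_{\ell\in A}1_\ell,\qquad u_A=\prod_{\ell\in A}(1-1_\ell).$$

For given $v$, the points $x$ with $1_\ell(x,v)=1$ have the form $y-tv/N$, with $y\in\ell$ and $0<t<1$. The area element is $N^{-1}|\langle v,\theta_\ell\rangle|\,dy\,dt$. In particular,
$$\int1_\ell=O(1/N),\qquad\sup\bar1_\ell=O(1/T).\tag{4}$$

**A homogeneous version of $\bar k_A$.** For $x$ in a box $Q$ and any $v\in\mathbb R^2$, put
$$h_\ell(x,v)=\frac{|\langle v,\theta_\ell\rangle|\operatorname{length}(\ell\cap Q)}{N\delta^2},\qquad h_A=\sum_{\ell\in A}h_\ell .$$
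Let $\Gamma$ be the $(R/N)$-neighbourhood of the box boundaries. It has area $O(1/T)$. The parametrisation above gives $\|\bar1_\ell-h_\ell\|_1=O(\operatorname{length}(\ell\cap\Gamma)/N)$.

Call $A$ *regular* if $\sum_{\ell\in A}\operatorname{length}(\ell\cap\Gamma)\le N/\sqrt T$. For regular $A$,
$$\|\bar k_B-h_B\|_1=O(T^{-1/2})\quad\text{for all }B\subseteq A.\tag{5}$$
For $\mu$ as in Lemma 1, uniform continuity gives, uniformly in $\ell$,
$$N\,I_0(h_\ell h^{-3})\le\Lambda'+o(1)\qquad\text{for }h=h_\mu\text{ and for }h=\bar h_\mu .\tag{6}$$

**Lemma 3.** For $|f|\le1$, the function $Y_f(\ell)=N\int f\,(1_\ell-\bar1_\ell)$ satisfies $\int Y_f^2\,d\ell=O(\delta\log N)$.

*Proof.* Let $f_v=(f-\bar f)(\cdot,v)$, extended by zero, and let $X_v(\ell)=\int_\ell f_v$. Then
$$Y_f(\ell)=\int|\langle v,\theta_\ell\rangle|\int_0^1X_v(\ell-tv/N)\,dt\,dv .$$
By Minkowski's inequality and translation invariance, it suffices to bound
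$$\int X_v^2\,d\ell=\iint\frac{f_v(x)f_v(y)}{|x-y|}\,dx\,dy.$$
This identity follows by using polar coordinates for $y-x$.

Fix $x$. Boxes within distance $3\delta$ of $x$ contribute $O(\delta)$ to the integral over $y$. A box at distance $r\ge3\delta$ contributes $O(\delta^3/r^2)$, because $f_v$ has mean zero on it. The total is $O(\delta\log N)$. ∎

**A net of lines.** Use the distance $\min_\pm(|\theta\pm\theta'|+|p\pm p'|)$ between lines. Small balls of radius $r$ have measure $\Theta(r^2)$. Fix a disc containing $K$ in its interior. For large $n$, lines missing this disc have $1_\ell=0$.

Let $\mathcal L$ be a maximal $1/(NT)$-separated set of lines meeting the disc. Then $|\mathcal L|=O(N^2T^2)$. Moving a line by at most $1/(NT)$ changes $1_\ell$ only within a set of measure $O(1/(NT))$, namely the segments with an end within $O(1/(NT))$ of $\ell$.

**Lemma 4.** There is a family $\mathcal H$ of coarse functions with values in $[0,N]$, with $\log|\mathcal H|=O(MT^{-1/3})$, such that every family $B$ of $O(N)$ lines has $\bar k_B\approx g$ for some $g\in\mathcal H$.

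*Proof.* Take all functions $\sqrt T\,\bar k_S$, where $S$ is a multiset of at most $NT^{-1/3}$ lines of $\mathcal L$. Rounding $B$ to $\mathcal L$ costs $O(1/T)$ in $L^1$.

After rounding, form $S$ by keeping each line independently with probability $T^{-1/2}$. By (4), $\sqrt T\,\bar k_S$ has pointwise mean $\bar k_B$ and variance $O(T^{-1/2}\bar k_B)$. Its expected $L^1$ error is therefore $O(T^{-1/4})$. Markov's inequality supplies a suitable $S$. ∎

**Close pairs.** Let $P^\pm$ be Poisson processes on $K$ of intensities $n_\pm=n\pm n^{2/3}$, coupled so that $P^-\subseteq P_n\subseteq P^+$ whp. In each box containing exactly two points of $P^\pm$, order the two at random. Let $\Xi^\pm$ consist of the resulting segments that belong to $\Omega$.

Different boxes contribute independently, and each contributes at most one segment. Put
$$\lambda_\pm=n_\pm\delta^2=n^{-1/3+o(1)},\qquad\sigma_\pm=\frac{n_\pm^2}{2N^2}=(1+o(1))\frac M2.$$
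The intensity of $\Xi^\pm$ is $e^{-\lambda_\pm}\sigma_\pm$ on segments contained in a box. These make up all of $\Omega$ except a set of measure $O(1/T)$. Multiplying over boxes and using $1+x\le e^x$, we get, uniformly for $0\le f=O(1)$,
$$\mathbb E\prod_{s\in\Xi^-}f(s)\le\exp\Big(\frac M2\Big(\int(f-1)+o(1)\Big)\Big).\tag{7}$$

## 4. The upper bound

Fix $c>c_K$. Choose $\Lambda'>\Lambda$ with $c^3>\frac32\zeta(3)\Lambda'$, and take $\mu$ from Lemma 1. Put
$$m=\lfloor cN\rfloor,\qquad h=c\,\bar h_\mu,\qquad\rho=1-e^{-h}.$$
On $\Omega$ we have $h=O(1)$ and $1/\rho=O(\log n)$.

**Lemma 5.** Expose at most $2m$ independent lines with density $\mu$, one at a time. Each can be accepted or rejected on arrival so that:

* given the past, it is rejected with probability at most $T^4/N$;
* the accepted family $G$ always satisfies $\|\bar u_G-e^{-\bar k_G}\|_1=O(T^{-1/2})$.

*Proof.* For the current $G$ put $u=u_G$ and $D=\bar u-\prod_{\ell\in G}(1-\bar1_\ell)$, so that $|D|\le1$. Accept the next line $\ell$ exactly when $|Y_{Du}(\ell)|\le1/T$. By Lemma 3 and the boundedness of $\mu$, rejection has probability $O(T^2\delta\log N)\le T^4/N$.

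On acceptance, $D$ becomes $D'=D(1-\bar1_\ell)-\xi$, where $\xi=\overline{u1_\ell}-\bar u\,\bar1_\ell$. We have $|\xi|\le\bar1_\ell$ and $\int D\xi=Y_{Du}(\ell)/N$. By (4),
$$\|D'\|_2^2\le\|D\|_2^2-2\int D\xi+3\int\bar1_\ell^{\,2}\le\|D\|_2^2+O(1/(NT)).$$
So $\|D\|_2^2=O(1/T)$ throughout. Finally,
$$\Big|\prod_{\ell\in G}(1-\bar1_\ell)-e^{-\bar k_G}\Big|\le\sum_{\ell\in G}\bar1_\ell^{\,2},$$
and the right side has integral $O(1/T)$. ∎

Call a family $A$ of $m$ lines *good* if it is regular and
$$\|\bar k_A-h\|_1\le T^{-1/4},\qquad\|\bar u_A-e^{-h}\|_1\le T^{-1/4}.$$

A family of $m$ independent lines with density $\mu$ is good whp. Regularity follows from Markov's inequality, since $\mathbb E\operatorname{length}(\ell\cap\Gamma)=O(1/T)$. Next, $\mathbb E h_\ell=\bar h_\mu/N$ and $h_\ell=O(1/T)$ on $\Omega$, so a variance bound gives $\mathbb E\|h_A-h\|_1=O(T^{-1/2})$. With (5), this gives the first inequality. The second follows from Lemma 5, because the expected number of rejected lines is $O(T^4)$.

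Let $\Xi$ be a Poisson process on $\Omega$ of intensity $\sigma=\sigma_+$. Recall that $\mathbb E\prod_{s\in\Xi}f(s)=\exp(\sigma\int(f-1))$.

**Proposition 6.** With probability at least $e^{-\eta_nM}$, where $\eta_n$ is negligible, some $m$ lines cross all segments of $\Xi$.

*Proof.* Below, $\eta_n$ denotes negligible quantities that may change from line to line. For coarse $g\ge0$ put
$$W_g=\log\Big(1+\frac{e^{\min(h,g)}-1}{(e^h-1)^2}\Big).$$
Both $W_g$ and its Lipschitz constant in $g$ are bounded by a power of $\log n$. Let $\mathcal T$ be the event that
$$\sum_{s\in\Xi}W_g(s)\le\sigma\int W_g+MT^{-1/8}\qquad\text{for all }g\in\mathcal H.$$
With $A$ a family of $m$ independent lines of density $\mu$, define
$$L_A=\prod_{s\in\Xi}\frac{1-u_A(s)}{\rho(s)},\qquad Z=1_{\mathcal T}\,\mathbb E_A\big[1_{A\text{ good}}L_A\big].$$
If $Z>0$, the required lines exist.

*First moment.* Fix a good $A$. Then $\mathbb E L_A\ge e^{-\eta_nM}$. Reweighting by $L_A/\mathbb E L_A$ turns $\Xi$ into a Poisson process of intensity $\sigma(1-u_A)/\rho$.

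Since $W_g$ is coarse, the mean of $\sum W_g(s)$ under this law is at most $\sigma\int W_g+MT^{-1/4}\log^{O(1)}n$. By Bernstein's inequality, $\mathcal T$ fails under this law with probability at most
$$|\mathcal H|\exp\big(-MT^{-1/4}/\log^{O(1)}n\big)=o(1).$$
Hence $\mathbb EZ\ge e^{-\eta_nM}$.

*Second moment.* Apply Lemma 5 to the concatenation of two independent families $A,A'$. Let $G$ and $J$ be the accepted and rejected lines. Suppose both families are good, and choose $g\in\mathcal H$ with $g\approx\bar k_J$. Then $\bar k_G\approx2h-g$, so
$$\overline{u_Au_{A'}}\le\min(\bar u_A,\bar u_G)\approx e^{-2h+\min(h,g)}.$$
Consequently $f=(1-u_A)(1-u_{A'})/\rho^2$ satisfies $\bar f\le e^{W_g}$ up to a negligible $L^1$ error. By the definition of $\mathcal T$,
$$\mathbb E_\Xi[1_{\mathcal T}L_AL_{A'}]\le e^{\sigma\int W_g+\eta_nM}\,\mathbb E\prod_{s\in\Xi}f(s)e^{-W_g(s)}\le e^{\sigma\int W_g+\eta_nM}.$$

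By (5), we may replace $g$ by $h_J$ at negligible cost. Both $h$ and $h_J$ are homogeneous in $v$. Polar coordinates, (2) and (6) give
$$\sigma\int W_{h_J}\le2\sigma\zeta(3)\,I_0(h_Jh^{-3})\le\Big(\frac{\zeta(3)\Lambda'}{c^3}+o(1)\Big)|J|\log n .$$
Since $\log N=(\frac23+o(1))\log n$, this is at most $(1-\beta)|J|\log N$ for a fixed $\beta\in(0,1)$. The rejection bound in Lemma 5 now yields
$$\mathbb EZ^2\le e^{\eta_nM}\,\mathbb E N^{(1-\beta)|J|}\le e^{\eta_nM}(1+T^4N^{-\beta})^{2m}\le e^{\eta_nM}.$$
Conclude by $\Pr(Z>0)\ge(\mathbb EZ)^2/\mathbb EZ^2$. ∎

**Amplification.** Let $\tau$ be the least number of lines crossing all segments of $\Xi$. Adding, removing or changing one segment changes $\tau$ by at most 1.

Realise $\Xi$ as an initial part of an i.i.d. sequence, and compare it with the first $\lceil\sigma|\Omega|\rceil=O(M)$ terms. Poisson tails and the bounded differences inequality give a number $\tau_0$ such that, for each fixed $\varepsilon>0$ and some fixed $\kappa>0$,
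$$\Pr(|\tau-\tau_0|>\varepsilon N)\le4e^{-\kappa N^2/M}=4e^{-\kappa M/\log^2n}.$$
This is smaller than the probability in Proposition 6. Therefore $\tau_0\le m+\varepsilon N$, and $\tau\le m+2\varepsilon N$ whp.

**Back to points.** The expected number $a$ of segments of $\Xi$ contained in a given box is at most $\lambda_+^2/2$. There is such a segment with probability at least $ae^{-a}\ge ae^{-\lambda_+}$. We can therefore couple so that $\Xi^+\subseteq\Xi$.

A pair of points of $P^+$ at distance at most $R/N$ is represented in $\Xi^+$ unless one of the following holds:

* its distance is below $1/(N\log n)$;
* it has a point in $\Gamma\cup(K\setminus K_0)$;
* its box contains a third point.

The expected number of these pairs is $O(M/\log^2n+M/T+M\lambda_+)=o(N)$. Give each its own line. Pairs at distance above $R/N$ are separated by an axis-parallel grid of at most $C_KN/R$ lines, where $C_K$ depends only on $K$.

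Thus whp $\operatorname{sep}(P_n)\le(c+3\varepsilon+C_K/R)N$. Taking $c$ close to $c_K$, $\varepsilon$ small and $R$ large proves the upper bound.

## 5. The lower bound

Put $C=c_K$. We need only consider families of at most $CN$ lines. Call a collection *small* if it has $e^{o(M)}$ members.

### 5.1 Unusually efficient lines have negligible entropy

Given $A\subseteq\mathcal L$ and weights $t_\ell\in[0,1]$, put $u=\prod_{\ell\in A}(1-t_\ell1_\ell)$. Let $u^{(\ell)}$ be the same product with the factor of $\ell$ omitted.

**Lemma 7.** Fix $\eta>0$ and a small collection $\Phi$ of nonnegative coarse functions, all bounded by one fixed constant. Call $E\subseteq\mathcal L$ *exceptional* if, for some $A\supseteq E$ with $|A|\le CN$, some weights and some $\phi\in\Phi$,
$$N\int\phi\,\big(u^{(\ell)}1_\ell-u\,\bar1_\ell\big)\ge\eta\qquad\text{for all }\ell\in E.\tag{8}$$
Then the exceptional sets form a small collection.

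*Proof.* Fix $\beta\in(0,1)$. We show that $E$ can be specified in at most $e^{20\beta CM+o(M)}$ ways. Since $\beta$ is arbitrary, this suffices.

*An estimator.* For every $\eta'>0$ there is a finitely supported $\psi:\mathbb Z_{\ge0}\to\mathbb R$ such that
$$\big|\mathbb E\,\psi(\operatorname{Bin}(k,\beta^2))-1_{k=0}\big|\le\eta'\qquad\text{for all }k\ge0.\tag{9}$$
To see this, note that for each $j$ the sequence $k\mapsto\Pr(\operatorname{Bin}(k,\beta^2)=j)$ tends to zero. If a summable sequence $(a_k)$ annihilates all these sequences, then $\sum a_kz^k$ and all its derivatives vanish at $1-\beta^2$, so $(a_k)=0$. By Hahn–Banach their span is dense in the space $c_0$ of null sequences, which gives (9).

Fix $\psi$, with $\eta'$ so small that $2\eta'N\int1_\ell\le\eta/4$ for all $\ell$.

*Crowded lines.* The *neighbours* of $\ell\in A$ are the lines of $A$ within distance $\delta$, including $\ell$. Call $\ell$ *crowded* if it has more than $1/\beta$ neighbours.

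A maximal set of crowded lines at mutual distances above $2\delta$ has at most $\beta CN$ members, since their sets of neighbours are disjoint. Call these members *centres*. Every crowded line is within $2\delta$ of a centre. Only $O(NT^4)$ lines of $\mathcal L$ are that close to a centre.

If $\ell'\in A$ is not a neighbour of $\ell$, then
$$N\int1_{\ell'}(1_\ell+\bar1_\ell)=O(1/T).\tag{10}$$
Indeed, if the $(R/N)$-neighbourhoods of the two lines meet in $K$, the angle between the lines is at least a constant times $\delta$. The neighbourhoods then intersect in area $O(1/(N^2\delta))$. The term with $\bar1_\ell$ is bounded by (4).

*Uncrowded lines.* Form $S\subseteq A$ by keeping each $\ell'$ independently with probability $\beta^2t_{\ell'}$. Put
$$y_S=Y_{\phi\,\psi(k_S)},\qquad\mathcal C=\{\ell\in\mathcal L:y_S(\ell)\ge\eta/2\}.$$
The set $\mathcal C$ depends only on $S$ and $\phi$. The open balls of radius $1/(2NT)$ about its members are disjoint, and $y_S\ge\eta/4$ on them. Lemma 3 gives $|\mathcal C|=O(N^2T^2\delta\log N)\le NT^4$.

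Fix an uncrowded $\ell\in E$. With probability at least $1-\beta$, none of its neighbours lies in $S$. Condition on this event.

Let $u'$ be the product defining $u$ with all neighbours of $\ell$ omitted. Then $u'\ge u^{(\ell)}$, and $N\int(u'-u)\bar1_\ell=O(1/T)$ by (4). So (8) gives $Y_{\phi u'}(\ell)\ge\eta-o(1)$.

View the sampling in two stages: first with probabilities $t_{\ell'}$, then with probability $\beta^2$. By (9), $|\mathbb E\psi(k_S)-u'|\le\eta'$ pointwise. Hence
$$\mathbb E\,y_S(\ell)\ge3\eta/4-o(1).$$

For $\ell'\in S$,
$$|y_S(\ell)-y_{S\setminus\{\ell'\}}(\ell)|\le N\int_{\{1_{\ell'}=1\}}\phi\,|\psi(k_S)-\psi(k_S-1)|\,(1_\ell+\bar1_\ell).$$
Each difference is $O(1/T)$ by (10). Their sum over $\ell'\in S$ is $O(1)$, because $j|\psi(j)-\psi(j-1)|$ is bounded. The Efron–Stein inequality gives
$$\operatorname{Var}y_S(\ell)\le\mathbb E\sum_{\ell'\in S}\big(y_S(\ell)-y_{S\setminus\{\ell'\}}(\ell)\big)^2=O(1/T).$$
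Applying Chebyshev's inequality and removing the conditioning, we get $\Pr(\ell\notin\mathcal C)\le2\beta$ for large $n$.

*Counting.* For some outcome, $S$ and the uncrowded lines of $E\setminus\mathcal C$ together number at most $3\beta CN$. Specify $\phi$, these two lists, and the centres. As $\log|\mathcal L|\le2\log n$, there are at most $e^{20\beta CM+o(M)}$ choices.

These data determine a set of $O(NT^4)$ lines containing $E$. That set has $e^{O(N\log T)}=e^{o(M)}$ subsets of size at most $CN$. ∎

### 5.2 Decomposing an arrangement

Fix $\eta>0$ and put $w(y)=\varphi(y+\eta)$. This function is bounded and Lipschitz on $[0,\infty)$.

**Lemma 8.** There is a small collection $\mathcal B$ with the following property. Every $A\subseteq\mathcal L$ with $|A|\le CN$ has a partition $A=B\cup F$ with $B\in\mathcal B$, and a function $g\in\mathcal H$ with $g\approx\bar k_F$, such that
$$\int e^{w(g)}u_A\ge\int e^{w(g)}u_B\,e^{-g}-\eta.\tag{11}$$

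*Proof.* Start with $B=\emptyset$ and $F=A$. For the current $F$, choose $g$ by Lemma 4. If (11) holds, stop. Otherwise put
$$\phi_t=e^{w(g)-(1-t)g},\qquad V(t)=\int\phi_t\,u_B\,(1-t)^{k_F}.$$
Then $V(1)<V(0)-\eta$. So for some $t\in(0,1)$,
$$\eta<-V'(t)=\int\phi_t\,u_B\big(k_F(1-t)^{k_F-1}-g(1-t)^{k_F}\big).$$

Replace the factor $g$ inside the parentheses by $\bar k_F$, and replace $\phi_t$ by $\phi=\phi_{t'}$, where $t'$ is $t$ rounded down to a multiple of $N^{-2}$. Both changes cost $o(1)$. The possible functions $\phi$ form a small, uniformly bounded collection $\Phi$.

Give weight 1 to the lines of $B$ and weight $t$ to those of $F$. The inequality becomes
$$\sum_{\ell\in F}\int\phi\,\big(u^{(\ell)}1_\ell-u\,\bar1_\ell\big)\ge\eta-o(1).$$
There are at most $CN$ terms, each $O(1/N)$. So at least $\kappa N$ of them are at least $\eta/(2CN)$, for a fixed $\kappa>0$. The corresponding lines form an exceptional set for the parameter $\eta/(2C)$. Move them from $F$ to $B$ and repeat.

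The process stops within $C/\kappa$ steps. Let $\mathcal B$ consist of all unions of at most $C/\kappa$ exceptional sets. It is small by Lemma 7. ∎

### 5.3 The union bound

For each $A\subseteq\mathcal L$ with $|A|\le CN$, fix $B,F,g$ as in Lemma 8, and put $W=u_B\,w(g)$. These functions $W$ form a small, uniformly bounded collection.

Let $\mathcal T'$ be the event that all of them satisfy
$$\sum_{s\in\Xi^-}W(s)\ge\frac M2\Big(\int W-\eta\Big).$$
Apply Markov's inequality and (7) to $f=e^{-tW}$, with $t>0$ a small constant. A union bound shows that $\mathcal T'$ fails with probability exponentially small in $M$.

Let $u_A^*$ indicate the segments that are crossed by no line within distance $1/(NT)$ of a member of $A$. Then $\|u_A-u_A^*\|_1=O(1/T)$. Let $\mathcal E_A$ be the event that $u_A^*$ vanishes on $\Xi^-$. If some family separating $P^-$ rounds to $A$, then $\mathcal E_A$ occurs.

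Since $u_A\le u_B$ and $e^{w(g)}(1-e^{-g})\le1$, inequality (11) gives
$$\int\big(e^W(1-u_A)-1\big)=\int u_B(e^{w(g)}-1)-\int e^{w(g)}u_A\le\eta .$$
Using (7) again,
$$\Pr(\mathcal E_A\cap\mathcal T')\le e^{-\frac M2(\int W-\eta)}\,\mathbb E\prod_{s\in\Xi^-}e^{W(s)}(1-u_A^*(s))\le e^{-\frac M2(\int W-3\eta)}.$$

For $j\le CN$, the number of sets $A$ with $|F|=j$ is at most
$$|\mathcal B|\binom{|\mathcal L|}{j}\le e^{j\log N+o(M)}\le e^{\frac23j\log n+o(M)}.$$
Hence, except with probability exponentially small in $M$, every $A$ for which $\mathcal E_A$ occurs satisfies
$$\int u_B\,w(g)\le\frac43\frac{|F|}N+4\eta.\tag{12}$$

Apply this argument to each of the $T$ translates of the grid by $(i/N,i/N)$, $0\le i<T$. The net $\mathcal L$ is the same for all of them, and whp (12) holds for all of them. A given point belongs to $\Gamma$ for only $O(1)$ translates. By averaging, every family of at most $CN$ lines is regular for some translate.

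### 5.4 Conclusion

We choose the parameters in the following order. Fix $\Lambda'>\Lambda$ and take $\mu$ from Lemma 1. Then fix $\varepsilon>0$. Finally choose $\eta\le\varepsilon$ and $R$ so that
$$\int_{|v|<\eta/\varepsilon\ \text{ or }\ |v|>R}\varphi(\varepsilon|v|)\,dv\le\varepsilon.$$

Suppose $\operatorname{sep}(P_n)\le CN$. Round an optimal family to a set $A\subseteq\mathcal L$, and use a grid for which $A$ is regular. Whp, (12) applies to $A$. Put $a=|B|/N$ and $b=|F|/N$, so that $\operatorname{sep}(P_n)\ge(a+b)N$.

The function $w(g)$ is coarse, and $\bar u_B\ge(1-\bar k_B)_+$. So (5) and (12) give
$$\int(1-h_B)_+\,\varphi(h_F+\eta)\le\tfrac43b+5\eta .$$
Since $\varphi$ is decreasing, the choice of $\eta$ and $R$ implies
$$\int_{K_0}\int_{\mathbb R^2}(1-h_B)_+\,\varphi(h_F+\varepsilon|v|)\,dv\,dx\le\tfrac43b+6\varepsilon .$$
By (3), the left side is at least $2\zeta(3)I_0(H^{-2})$, where $H=h_F+\frac53h_B+\varepsilon|v|$.

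Put $z=b+\frac53a$. We have $I_0(h_\mu^{-2})\ge\Lambda-o(1)$. By (6), $I_0(Hh_\mu^{-3})\le\Lambda'z+\varepsilon I(h_\mu^{-3})+o(1)$. Hölder's inequality (1), applied on $K_0$, now gives
$$\big(\tfrac43b+6\varepsilon\big)\big(\Lambda'z+\varepsilon I(h_\mu^{-3})\big)^2\ge2\zeta(3)\Lambda^3-o(1).$$
The numbers $b$ and $z$ are bounded. Taking $\Lambda'$ close enough to $\Lambda$, and then $\varepsilon$ small enough, we get $bz^2\ge0.999\,c_K^3$.

By the arithmetic–geometric mean inequality,
$$(a+b)^3=\big(\tfrac25b+\tfrac3{10}z+\tfrac3{10}z\big)^3\ge0.972\,bz^2>0.971\,c_K^3>(0.99\,c_K)^3 .$$
This proves the lower bound.

## 6. The square

Let $K=[-\frac12,\frac12]^2$.

**Upper bound on $\Lambda$.** Take $\mu$ uniform on the lines that meet $K$ and make an angle at most $\varepsilon$ with an axis. As $\varepsilon\to0$, we have $h_\mu\to(|v_1|+|v_2|)/2$ uniformly on $K\times S^1$. The unit ball of this norm has area 8, so $\Lambda\le8$.

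**Lower bound on $\Lambda$.** We apply (1) with
$$h(x,v)^2=v_1^2+v_2^2-\tfrac34\operatorname{sgn}(x_1x_2)\,v_1v_2,$$
taking $\operatorname{sgn}0=1$. This quadratic form has determinant $\Delta=55/64$. A linear change of variables gives $I(h^{-2})=\pi/\sqrt\Delta$ and $U_h(\ell)=2L(\ell)/\Delta$, where $L(\ell)$ is the length of $\ell\cap K$ measured by $h$.

We claim that $L(\ell)^2\le5/4$. Axis-parallel chords have length 1. By symmetry, it remains to consider lines $x_2=sx_1+q$ with $0<s\le1$ and $q\ge0$.

The length per unit of $x_1$ is $(1+s^2+\frac34s)^{1/2}$ where $x_1x_2<0$, and $(1+s^2-\frac34s)^{1/2}$ where $x_1x_2>0$. Call these the expensive and cheap parts of the chord. The ratio of the two rates is less than 2.

As $q$ increases to $(1-s)/2$, the chord has horizontal width 1 and its expensive part does not shrink. Beyond that value, neither part grows unless $q<s/2$, and in that case the cheap part shrinks twice as fast as the expensive part grows. So $L$ is largest at $q=(1-s)/2$.

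There the expensive part has width $\min(\frac12,\frac{1-s}{2s})$. By Cauchy–Schwarz,
$$L^2\le1+s^2-\tfrac34(2s-1)_+\le\tfrac54 .$$

Thus (1) gives $\Lambda\ge\pi^3\sqrt\Delta/5=\pi^3\sqrt{55}/40$. The two bounds on $\Lambda$ give $2.18<c_K<2.435$, which completes the proof of the theorem. ∎
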